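# Short-lived torsion and the choice of field in persistent homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Obayashi and Yoshiwaki showed that a persistence diagram is independent of the coefficient field when certain integral homology groups have no torsion. We prove a sharp quantitative version that allows torsion. If the $p$-torsion dies within time $\varepsilon$ and is annihilated by $p^e$, where $e\le\binom{2L}{L}$, then the diagrams over $\mathbb Q$ and $\mathbb F_p$ are within bottleneck distance $(L+1)\varepsilon$. Equality is attained for every $L$. For complexes with $N$ simplices, the worst possible ratio of this distance to $\varepsilon$ is $\frac12\log_2N+O(\log\log N)$. We also prove a quantitative converse.

## 1. Introduction

A *filtration* is a finite CW complex $X$ whose cells have real entry times, such that the cells entering by time $t$ form a subcomplex $X_t$. In particular, $X_t=\emptyset$ for $t\ll0$.

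Fix a degree $q\ge0$ and a prime $p$. Let $D_0$ and $D_p$ be the degree-$q$ persistence diagrams over $\mathbb Q$ and $\mathbb F_p$. A point $(b,d)$, with $b<d\le\infty$, represents the bar $[b,d)$. The diagram over any field depends only on its characteristic.

Let $\delta\in[0,\infty]$ be the bottleneck distance between $D_0$ and $D_p$. It is the least number for which some partial matching pairs points at $\ell^\infty$-distance at most $\delta$ and leaves unmatched only points within $\delta$ of the diagonal.

### Previous results

Obayashi and Yoshiwaki [OY] proved the following theorem.

> Suppose that all $H_{q-1}(X_t;\mathbb Z)$ are free. Then the degree-$q$ diagram is independent of the field if and only if all $H_q(X_t,X_s;\mathbb Z)$, $s\le t$, are free.

They also asked how the diagram changes when it does depend on the field. Their partial answer is an inequality for sums of convex functions of bar lengths.

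Luo and Henselman-Petrusek [LH1, LH2] related the criterion to interval decomposability over $\mathbb Z$, and treated principal ideal domains and infinite index sets. Dey and Tinarrage [DT] compute the diagrams over all fields in cubic time. For simplex-wise filtrations, under a mild assumption, they also show that $D_p$ arises from $D_0$ by swapping certain death times and extending certain bars.

To my knowledge, no earlier result bounds $\delta$ by how long torsion lives. The stability theorems that allow torsion [F, P, MP] vary the filtration and keep the coefficients fixed.

### New results

The **torsion lifetime** $\varepsilon$ is the least $u\ge0$ such that, for all $s\le t$, the maps

$$H_q(X_t,X_s;\mathbb Z)\to H_q(X_{t+u},X_{s+u};\mathbb Z),\qquad H_{q-1}(X_t;\mathbb Z)\to H_{q-1}(X_{t+u};\mathbb Z)$$

kill all $p$-power torsion. Put $\varepsilon=\infty$ if there is no such $u$. The **torsion exponent** $e$ is the least positive integer such that $p^e$ annihilates the $p$-power torsion of every $H_q(X_t,X_s;\mathbb Z)$. Define

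$$\kappa(e)=1+\min\Big\{L\ge0:\tbinom{2L}{L}\ge e\Big\}.$$

**Theorem A.** Every filtration satisfies $\delta\le\kappa(e)\,\varepsilon$.

For example, $\delta\le\varepsilon$ if the relative homology has no element of order $p^2$, and $\delta\le4\varepsilon$ if $e\le20$.

**Theorem B.** Let $n=|D_0|$ and $m=|D_0|+|D_p|$. Every filtration satisfies

$$\varepsilon\le4m\,\delta\qquad\text{and}\qquad\delta\le\big(2\log_2(n+1)+5\big)\,\varepsilon .$$

The theorem of [OY] follows from the special case $\varepsilon=0\iff\delta=0$, applied at every prime.

**Theorem C (sharpness).** Let $q\ge1$ and let $p$ be any prime.

1. For each $L\ge0$ there is a simplicial filtration with $\varepsilon=1$, $e=\binom{2L}{L}$ and $\delta=L+1$. It has $n<6\cdot4^L$ and $O_{p,q}\big((L+1)\binom{2L}L\big)$ simplices.
2. For each $k\ge1$ there is a filtration with $\varepsilon=1$, $m=4k+4$ and $\delta\le1/k$.

Thus no bound $\delta\le C\varepsilon$ with an absolute constant holds. The constant $\kappa(e)$ is optimal at every central binomial coefficient, and for every $e$ it is within $1$ of the best constant valid for all exponents at most $e$. Both inequalities of Theorem B are optimal up to constant factors.

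**Corollary D.** Fix $p$ and $q\ge1$. Among simplicial filtrations with at most $N$ simplices and $0<\varepsilon<\infty$,

$$\sup\frac{\delta}{\varepsilon}=\tfrac12\log_2N+O(\log\log N).$$

The proof of Theorem A passes from $\mathbb Q$ to $\mathbb F_p$ through the rings $\mathbb Z/p^k$, using Patel's diagrams of finite abelian groups [P]. The diagram over $\mathbb Z/p^{a+b}$ splits into those over $\mathbb Z/p^a$ and $\mathbb Z/p^b$, with the two parts moving in opposite directions. Iterating this gives Pascal's triangle. The case $e=1$ was suggested by the matching of even and odd Betti numbers due to Oudot and Scoccola [OS], which builds on Bjerkevik's use of Hall's theorem [B].

## 2. Pairs of flags

Let $R=\mathbb Z_{(p)}$. A *flag* on an $R$-module $A$ is an increasing, right-continuous family of submodules $(F_s)_{s\in\mathbb R}$ with finitely many jumps, starting at $0$ and ending at $A$. Write $F_{s-}$ for the left limit.

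Given two flags $F,G$, put
$$M_A(s,t)=A/(F_s+G_t).$$
For $s'\le s$ and $t'\le t$, the diagonal and difference maps form an exact sequence

$$M_A(s',t')\to M_A(s,t')\oplus M_A(s',t)\to M_A(s,t)\to0. \tag{1}$$

The kernel of its first map is the image of $F_s\cap G_t$, because
$$(F_s+G_{t'})\cap(F_{s'}+G_t)=(F_s\cap G_t)+F_{s'}+G_{t'}.$$

Suppose that $A$ is finite and $\ell$ denotes length, or that $A$ is a finite-dimensional $\mathbb Q$-space with flags of subspaces and $\ell$ denotes dimension. By (1), the mixed differences of $\ell(M_A)$ are nonnegative. So there is a unique finite multiset $\mu(A)$ in $\mathbb R^2$ with

$$\mu(A)\big((s,\infty)\times(t,\infty)\big)=\ell\big(M_A(s,t)\big). \tag{2}$$

It has $\ell(A)$ points, and their coordinates are jumps of the flags. The number of points in $(s',s]\times(t',t]$ is $\ell$ of the kernel of the first map in (1).

We write unions of multisets additively. A bijection *moves a point by $I$*, where $I$ is an interval, if it changes each coordinate by an amount in $I$.

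The first lemma is a one-sided special case of bottleneck stability (compare [MP]).

**Lemma 1.** Let $A$ be finite, with flags satisfying $F_s\subset F'_s\subset F_{s+\varepsilon}$ and $G_t\subset G'_t\subset G_{t+\varepsilon}$. There is a bijection from the multiset of $(F,G)$ to that of $(F',G')$ that moves every point by $[-\varepsilon,0]$.

*Proof.* First change only $F$, and fix $t$. The number of points at height $t$ with first coordinate greater than $s$ is
$$f(s)=\ell\big(G_t/(G_t\cap(F_s+G_{t-}))\big).$$
Enlarging $F_s$ cannot increase this number. Hence the corresponding count $f'$ for $F'$ satisfies $f(s+\varepsilon)\le f'(s)\le f(s)$. Matching the points at height $t$ in sorted order therefore changes first coordinates by amounts in $[-\varepsilon,0]$. Now change $G$ in the same way, keeping first coordinates fixed. ∎

**Lemma 2.** Let $A$ be finite with flags $F,G$, and let $B\subset A$ be a submodule. Give $B$ the intersected flags and $A/B$ the image flags. Suppose that
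$$B\cap(F_s+G_t)\subset(B\cap F_{s+\varepsilon})+(B\cap G_{t+\varepsilon})\quad\text{for all }s,t.$$
Then there is a bijection $\mu(A)\to\mu(B)+\mu(A/B)$ in which points sent to $\mu(B)$ move by $[0,\varepsilon]$, and points sent to $\mu(A/B)$ move by $[-\varepsilon,0]$.

*Proof.* Put $F'_s=F_s+(B\cap F_{s+\varepsilon})$ and $G'_t=G_t+(B\cap G_{t+\varepsilon})$. By the modular law and the hypothesis,
$$B\cap(F'_s+G'_t)=(B\cap F_{s+\varepsilon})+(B\cap G_{t+\varepsilon}).$$
The image flags on $A/B$ are unchanged. Hence
$$\ell\big(A/(F'_s+G'_t)\big)=\ell\big(M_B(s+\varepsilon,t+\varepsilon)\big)+\ell\big(M_{A/B}(s,t)\big).$$
So the multiset of $(F',G')$ consists of $\mu(A/B)$ and the translate of $\mu(B)$ by $(-\varepsilon,-\varepsilon)$. Apply Lemma 1, then translate the latter part back. ∎

## 3. Comparing characteristics zero and $p$

Let $W$ be a finite-dimensional $\mathbb Q$-space with two flags $F,G$ of subspaces. A *lattice* is a finitely generated $R$-submodule spanning $W$. Lattices carry the intersected flags, and quotients of lattices carry the image flags. For lattices $\Lambda\subset\Lambda'$ we have

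$$M_{\Lambda'/\Lambda}(s,t)=\operatorname{coker}\big(M_\Lambda(s,t)\to M_{\Lambda'}(s,t)\big). \tag{3}$$

Fix a lattice $V$, and let $T(s,t)$ be the torsion submodule of $M_V(s,t)$. In this section, $\varepsilon\in[0,\infty)$ and the integer $e\ge1$ are such that, for all $s,t$:

- **(H1)** the map $T(s,t)\to T(s+\varepsilon,t+\varepsilon)$ is zero;
- **(H2)** $p^eT(s,t)=0$.

Condition (H1) says exactly that
$$V\cap(F_s+G_t)\subset(V\cap F_{s+\varepsilon})+(V\cap G_{t+\varepsilon}).$$
Put $\mu_0=\mu(W)$, $\lambda_k=\mu(V/p^kV)$ and $\mu_p=\lambda_1$.

**Lemma 3.** For lattices $\Lambda\subset V\subset\Lambda'$ there is a bijection
$$\mu(\Lambda'/\Lambda)\to\mu(V/\Lambda)+\mu(\Lambda'/V).$$
Points sent to the first summand move by $[0,\varepsilon]$, and the others move by $[-\varepsilon,0]$.

*Proof.* Take $A=\Lambda'/\Lambda$ and $B=V/\Lambda$. The flags that $A$ induces on $B$ are the given ones, since $V\cap((\Lambda'\cap F_s)+\Lambda)=(V\cap F_s)+\Lambda$, and likewise for $G$. Moreover,
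$$V\cap\big((\Lambda'\cap F_s)+(\Lambda'\cap G_t)+\Lambda\big)\subset\big(V\cap(F_s+G_t)\big)+\Lambda.$$
So (H1) gives the hypothesis of Lemma 2. ∎

**Lemma 4.** If $i,j\ge0$ and $0\le k\le\binom{i+j}{i}$, there is a bijection $\lambda_k\to k\mu_p$ that moves every point by $[-i\varepsilon,j\varepsilon]$.

*Proof.* Induct on $i+j$. The case $k\le1$ is trivial. Otherwise $i,j\ge1$, and we can write $k=a+b$ with
$$0\le a\le\tbinom{i+j-1}{i},\qquad 0\le b\le\tbinom{i+j-1}{i-1}.$$
Lemma 3, applied to $p^aV\subset V\subset p^{-b}V$, gives a bijection $\lambda_k\to\lambda_a+\lambda_b$. The two parts move by $[0,\varepsilon]$ and $[-\varepsilon,0]$ respectively.

By induction, we can continue with $\lambda_a\to a\mu_p$, moving by $[-i\varepsilon,(j-1)\varepsilon]$, and with $\lambda_b\to b\mu_p$, moving by $[-(i-1)\varepsilon,j\varepsilon]$. Both composites move points by $[-i\varepsilon,j\varepsilon]$. ∎

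**Lemma 5.** There are lattices $\Lambda_-\subset V\subset\Lambda_+$ such that
$$\mu(\Lambda_+/\Lambda_-)=e\mu_0,\qquad \mu(V/\Lambda_-)+\mu(\Lambda_+/V)=\lambda_e.$$

*Proof.* **Construction.** Let $z=(s,t)$ have multiplicity $k>0$ in $\mu_0$. Let $V_z$ be the free module $M_V(s-,t-)/\text{torsion}$. Let $K_z\subset V_z$ be the image of $V\cap F_s\cap G_t$. It has rank $k$.

By (1), the quotient of $M_V(s-,t-)$ by the image of $V\cap F_s\cap G_t$ embeds in $M_V(s,t-)\oplus M_V(s-,t)$. By (H2), its torsion is killed by $p^e$. The module $V_z/K_z$ is a further quotient by a finite submodule, so its torsion is also killed by $p^e$.

Choose a basis of $V_z$ whose first $k$ members $\xi_1,\dots,\xi_k$ span the saturation of $K_z$. Then $p^e\xi_i\in K_z$ for $i\le k$. Lift these elements to $u_{z,i}\in V\cap F_s\cap G_t$. The corresponding coordinate functionals give linear maps $\varphi_{z,i}:W\to\mathbb Q$ with
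$$\varphi_{z,i}(V)\subset R,\qquad \varphi_{z,i}(F_{s-}+G_{t-})=0,\qquad \varphi_{z,i}(u_{z,j})=\begin{cases}p^e&i=j,\\0&i\ne j.\end{cases}$$

Index all these vectors and functionals by the points $w=(s_w,t_w)$ of $\mu_0$, counted with multiplicity. We have $\varphi_{w'}(u_w)=0$ unless $w'\le w$ coordinatewise. In a suitable order, the matrix $\Gamma=(\varphi_{w'}(u_w))$ is therefore triangular, with all diagonal entries $p^e$. Its size is $\dim W$. So $(u_w)$ is a basis of $W$, and $(\varphi_w)$ has a dual basis $(v_w)$ in $W$. Set
$$\Lambda_-=\sum_wRu_w,\qquad\Lambda_+=\sum_wRv_w.$$
Then $\Lambda_-\subset V\subset\Lambda_+$.

**The first identity.** By (2), $\dim F_s=\#\{w:s_w\le s\}$. The space $F_s$ contains the $u_w$ with $s_w\le s$ and is annihilated by the $\varphi_w$ with $s_w>s$. So it is spanned by $\{u_w:s_w\le s\}$, and also by $\{v_w:s_w\le s\}$. The same holds for $G_t$.

Fix $(s,t)$, and let $h$ be the number of $w$ with $s_w>s$ and $t_w>t$. Both modules $M_{\Lambda_\pm}(s,t)$ are free on these $h$ indices. The map between them is a principal submatrix of $\Gamma$, so it is injective and its cokernel has length $eh$. By (2) and (3), this proves the first identity.

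**The second identity.** Factor this map as
$$M_{\Lambda_-}(s,t)\xrightarrow{\ \alpha\ }M_V(s,t)\xrightarrow{\ \beta\ }M_{\Lambda_+}(s,t).$$
The map $\beta$ is a rational isomorphism with free target, so its kernel is $T(s,t)$. The kernel–cokernel sequence is thus
$$0\to T(s,t)\to\operatorname{coker}\alpha\to\operatorname{coker}\beta\alpha\to\operatorname{coker}\beta\to0.$$
Since $M_V(s,t)\cong R^h\oplus T(s,t)$, condition (H2) gives
$$\ell(\operatorname{coker}\alpha)+\ell(\operatorname{coker}\beta)=eh+\ell(T(s,t))=\ell\big(M_{V/p^eV}(s,t)\big).$$
Apply (2) and (3) again. ∎

**Proposition 6.** There is a bijection $\mu_0\to\mu_p$ that moves every point a distance at most $\kappa(e)\varepsilon$.

*Proof.* Let $L=\kappa(e)-1$. Lemmas 3 and 5 give a bijection $e\mu_0\to\lambda_e$ moving points at most $\varepsilon$. Lemma 4, with $i=j=L$, gives a bijection $\lambda_e\to e\mu_p$ moving points at most $L\varepsilon$. The composite defines an $e$-regular bipartite multigraph between the points of $\mu_0$ and those of $\mu_p$. By König's theorem, it has a perfect matching. ∎

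## 4. Proof of Theorem A

Over a given coefficient ring, write $C_s$ for the cellular $q$-chains of $X_s$, and write $Z_s$ and $B_s$ for its $q$-cycles and $q$-boundaries. Over a field, for $s\le t$, the number of bars with $b\le s$ and $d>t$ is

$$\beta(s,t)=\dim Z_s-\dim(B_t\cap C_s). \tag{4}$$

Over $R$, for $s\le t$, we have a natural identification

$$\operatorname{Tors}\big(C_q(X)/(C_s+B_t)\big)=\operatorname{Tors}H_q(X_t,X_s;R). \tag{5}$$

Indeed, $H_q(X_t,X_s;R)$ is a submodule of $C_q(X)/(C_s+B_t)$ with torsion-free quotient. The right side of (5) is the $p$-power torsion of the integral group.

In the rest of this section we may assume $\varepsilon<\infty$.

### Infinite bars

**Lemma 7.** The infinite bars of $D_0$ and $D_p$ can be matched so that births differ by at most $\varepsilon$.

*Proof.* Since $\varepsilon<\infty$, both $H=H_q(X;R)$ and $H_{q-1}(X;R)$ are torsion-free. Hence $H_q(X;\mathbb F_p)=H/pH$.

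Let $I_s$ be the image of $H_q(X_s;R)$ in $H$. Let $n_0(s)$ and $n_p(s)$ count the infinite bars born by time $s$. Then $n_0(s)=\operatorname{rank}I_s$, and $n_p(s)$ is the rank of $H_q(X_s;\mathbb F_p)\to H/pH$.

The module $H/I_s$ embeds naturally in $H_q(X,X_s;R)$, so its torsion dies in $H/I_{s+\varepsilon}$. Thus $I_{s+\varepsilon}$ contains the saturation of $I_s$. Reducing modulo $p$ gives $n_0(s)\le n_p(s+\varepsilon)$.

The map from time $s$ to time $s+\varepsilon$ is zero on $\operatorname{Tor}(H_{q-1},\mathbb F_p)$. By naturality of the universal coefficient sequence, every class in $H_q(X_s;\mathbb F_p)$ becomes the reduction of an integral class at time $s+\varepsilon$. Hence $n_p(s)\le n_0(s+\varepsilon)$. Now match the births in sorted order. ∎

### Finite bars

Choose $c$ larger than the absolute value of every entry time. On $C_{q+1}(X)\oplus C_q(X)$, define

$$F_s=\begin{cases}0&s<-c,\\ C_{q+1}(X)\oplus C_s&s\ge-c,\end{cases}\qquad
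G_t=\begin{cases}\{(x,\partial x):x\in C_{q+1}(X_t)\}&t<c,\\ C_{q+1}(X)\oplus C_q(X)&t\ge c.\end{cases}$$

With coefficients in $\mathbb Q$, $R$ and $\mathbb F_p$, these formulas define $W$, $V$ and $V/pV$, with the flags of Section 3.

For $s\ge-c$ and $t<c$ we have $M_V(s,t)=C_q(X)/(C_s+B_t)$, which is free if $s\ge t$. For all other $(s,t)$, the module $M_V(s,t)$ is free. So (5) shows that (H1) and (H2) hold.

Call a point of $\mu_0$ or $\mu_p$ *outer* if its first coordinate is $-c$ or its second is $c$. Otherwise call it *inner*. The coordinates of inner points are entry times. By taking $c$ large, we can keep outer points as far from inner points as we wish.

**Lemma 8.** The inner points of $\mu_0$ are the finite points of $D_0$, together with some points on the diagonal. The same holds for $\mu_p$ and $D_p$.

*Proof.* Work over either field, with $s\ge-c$ and $t<c$. By (2), the number of points in $(s,\infty)\times(-\infty,t]$ is
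$$\dim\big((F_s+G_t)/F_s\big)=\dim B_t-\dim(B_t\cap C_s).$$
This vanishes for $s=t$, so no inner point lies below the diagonal. Subtracting from the case $s=-c$ gives

$$\#\{\text{inner points}\le(s,t)\}=\dim(B_t\cap C_s). \tag{6}$$

For $s\le t\le t'<c$, equations (4) and (6) show that $(-\infty,s]\times(t,t']$ contains $\beta(s,t)-\beta(s,t')$ inner points. The persistence diagram has the same count. These counts determine all finite points above the diagonal. ∎

For large $c$, the bijection of Proposition 6 sends inner points to inner points. Delete the diagonal points and add the matching of Lemma 7. The resulting partial matching shows that $\delta\le\kappa(e)\varepsilon$. This proves Theorem A. ∎

## 5. Proof of Theorem B

For a finite abelian $p$-group $U$, put $\operatorname{rk}U=\dim U/pU$. This rank is additive on direct sums, is subadditive in short exact sequences, and does not increase on subquotients.

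### 5.1. The inequality $\varepsilon\le4m\delta$

Assume $\delta<\infty$. Let $\sigma(s)$, $\theta(t)$ and $\tau(s,t)$ be the ranks of the $p$-power torsion of $H_{q-1}(X_s)$, $H_q(X_t)$ and $H_q(X_t,X_s)$ respectively. Rewrite (4) as
$$\beta(s,t)=\dim Z_s-\dim B_t+\dim\big((B_t+C_s)/C_s\big).$$
Reduction modulo $p$ lowers the rank of an integer matrix by the rank of the $p$-power torsion of its cokernel. Together with (5), this gives

$$\beta_{\mathbb F_p}(s,t)-\beta_{\mathbb Q}(s,t)=\sigma(s)+\theta(t)-\tau(s,t). \tag{7}$$

Take an optimal matching of $D_0$ and $D_p$. Let $E\subset\mathbb R$ be the union of the following intervals, all closed on the left and open on the right:

- the unmatched bars;
- the intervals between matched births;
- the intervals between matched finite deaths.

Their total length is at most $2m\delta$.

If $s\le t$ both lie outside $E$, the left side of (7) is zero. Taking $s=t$ shows that $\sigma$ and $\theta$ vanish outside $E$. It follows that $\tau(s,t)=0$ whenever $s,t\notin E$.

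Now let $s\le t$ be arbitrary. The numbers $u$ with $s+u\in E$ or $t+u\in E$ form a finite union of right-open intervals of total length at most $4m\delta$. These cannot cover the closed interval $[0,4m\delta]$. So the maps with shift $4m\delta$ in the definition of $\varepsilon$ factor through groups without $p$-torsion. ∎

### 5.2. The logarithmic bound

By Theorem A we may assume $0<\varepsilon<\infty$. Rescale so that $\varepsilon=1$, and use the flags of Section 4. A *square* is a set $z+(-1,0]^2$ with $z\in\mathbb Z^2$. Two squares are *adjacent* if their closures meet, so each square is adjacent to itself.

**Lemma 9.** There is a bijection $3\mu_0\to2\mu_0+\mu_p$ that matches points in adjacent squares.

*Proof.* Write $x:T(z)\to T(z+(1,0))$ and $y:T(z)\to T(z+(0,1))$ for the structure maps. By (H1), $xy=yx=0$.

Let $Q$ be a square with corners $z_1,z_2,z_3,z_4$, in the order southwest, southeast, northwest, northeast. Put $T_i=T(z_i)$ and $\tau_i=\operatorname{rk}T_i$. By (2),

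$$\mu_p(Q)-\mu_0(Q)=\tau_1-\tau_2-\tau_3+\tau_4. \tag{8}$$

Let $H$ be the middle homology of the subcomplex $T_1\to T_2\oplus T_3\to T_4$ of (1). Let $P\subset M_V(z_1)$ be the preimage of $T_2\oplus T_3$. Exactness of (1) for $V$ shows that $P/T_1$ surjects onto $H$. Sequence (1) for $W$ shows that $P/T_1$ is free of rank $\mu_0(Q)$. Hence $\operatorname{rk}H\le\mu_0(Q)$.

Inside $T_2\oplus T_3$ we have the chain
$$\operatorname{im}T_1\ \subset\ xT_1\oplus yT_1\ \subset\ \ker(y|T_2)\oplus\ker(x|T_3)\ \subset\ \ker(T_2\oplus T_3\to T_4).$$
Its successive quotients are $U_1$, $U_2\oplus U_3$ and $U_4$, where
$$U_1=\frac{T_1}{\ker x+\ker y},\quad U_2=\frac{\ker(y|T_2)}{xT_1},\quad U_3=\frac{\ker(x|T_3)}{yT_1},\quad U_4=yT_2\cap xT_3.$$
Put $\rho_i=\operatorname{rk}U_i$ and $\rho(Q)=\sum_i\rho_i$. The three quotients are subquotients of $H$, so $\rho(Q)\le3\mu_0(Q)$.

Give each grid edge a weight equal to the rank of the image of its structure map. Let $w_i$ be the total weight of the two sides of $Q$ meeting at $z_i$. Define
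$$\gamma_i=\rho_i+\tau_i-w_i\quad(i=1,4),\qquad \gamma_i=\rho_i-\tau_i+w_i\quad(i=2,3).$$
These numbers are nonnegative, by subadditivity of rank:

- For $i=1$, use the exact sequence $T_1\to xT_1\oplus yT_1\to U_1\to0$.
- For $i=4$, use the exact sequence $0\to U_4\to yT_2\oplus xT_3\to T_4$.
- For $i=2$, the group $T_2$ has a filtration with quotients $xT_1$, $U_2$ and $yT_2$. The case $i=3$ is symmetric.

Put $\gamma(Q)=\sum_i\gamma_i$. Since $w_1+w_4=w_2+w_3$, equation (8) gives
$$\gamma(Q)=\rho(Q)+\mu_p(Q)-\mu_0(Q).$$

Now fix a grid vertex $z$. It occurs once as each type of corner in the four squares around it. In the sum of the four corresponding differences $\gamma_i-\rho_i$, the terms $\operatorname{rk}T(z)$ cancel. Each edge at $z$ also occurs once with each sign. So the sum is zero, and the $\rho_i$ units at $z$ can be matched with the $\gamma_i$ units at $z$.

Doing this at every vertex gives a bijection between the multisets of squares $\rho$ and $\gamma$ that matches adjacent squares. Extend it by the identity on the multiset $3\mu_0-\rho$. ∎

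Let $J$ be the least positive integer with $(3/2)^J>3n$. Then
$$J+1\le2+\log_{3/2}\big(3(n+1)\big)\le2\log_2(n+1)+5.$$
Call a finite point of $D_0$ or $D_p$ *long* if its distance from the diagonal is at least $J+1$. We check Hall's condition for the long points of each diagram.

Let $Y$ be a submultiset of the long points of one diagram. Let $S_0$ be the union of the squares meeting $Y$. Let $S_{i+1}$ be the union of the squares adjacent to a square of $S_i$. Every point of $S_J$ is at distance less than $J+1$ from some point of $Y$. So, for large $c$, the set $S_J$ contains no diagonal or outer points.

By Lemma 8, the numbers $a_i=\mu_0(S_i)$ therefore satisfy $a_i\le n$ for $i\le J$. Lemma 9 gives

$$\mu_p(S_i)+2a_i\le3a_{i+1},\qquad 3a_i\le\mu_p(S_{i+1})+2a_{i+1}. \tag{9}$$

*Suppose $Y\subset D_p$.* Put $k=\mu_p(S_0)$. The first inequality of (9) gives $k\le3n$ and $k-a_{i+1}\le\frac23(k-a_i)$. Hence $k-a_J\le(2/3)^J3n<1$. Thus $a_J\ge k\ge|Y|$.

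*Suppose $Y\subset D_0$.* Put $k=\mu_p(S_J)$. The second inequality of (9) gives $a_i-k\le\frac23(a_{i+1}-k)$ for $i<J$. Hence $a_0-k\le(2/3)^Jn<1$. Thus $k\ge a_0\ge|Y|$.

In both cases, at least $|Y|$ points of the other diagram lie within $J+1$ of $Y$. By Hall's theorem, the long points of either diagram can be matched into the other diagram within distance $J+1$.

The Mendelsohn–Dulmage theorem (see [LP]) says that if one matching of a bipartite graph covers a set of left vertices, and another covers a set of right vertices, then a single matching covers both sets. So one matching covers all long points of both diagrams. With Lemma 7, this gives $\delta\le J+1$ and completes the proof of Theorem B. ∎

## 6. Sharpness

### 6.1. A presentation built from Pascal's triangle

Fix $L\ge0$. Let $\mathcal T$ be the set of binary words with at most $L$ zeros and at most $L$ ones. Give each word $v$ the position
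$$\pi(v)=(-\#\text{zeros},\ \#\text{ones}).$$
Let $\nu(v)$ be the number of words of length $2L$ in $\mathcal T$ that begin with $v$. Then $\nu(\varnothing)=\binom{2L}L$. We have $\nu\ge1$ on $\mathcal T$ and $\nu=0$ outside $\mathcal T$. If $v$ has length less than $2L$, then $\nu(v)=\nu(v0)+\nu(v1)$.

Take a generator $g_v$ at position $\pi(v)$ for each $v\in\mathcal T$, and put $g_v=0$ for $v\notin\mathcal T$. Take the following relations, where $v$ ranges over $\mathcal T$.

| Relation | Position |
|---|---|
| $r_*=g_\varnothing$ | $(1,0)$ |
| $r_v=g_{v1}-g_v$ | $\pi(v)+(0,1)$ |
| $r'_v=g_{v0}-p^{\nu(v)-\nu(v0)}g_v$ | $\pi(v)$ |

A relation at position $z$ involves only generators at positions $\le z$. For $z\in\mathbb R^2$, let $U(z)$ be the abelian group presented by the generators and relations at positions $\le z$.

**Lemma 10.** For every $v\in\mathcal T$:

- (a) $p^{\nu(v)}g_v=0$ in $U(\pi(v))$;
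- (b) $g_v=0$ in $U(\pi(v)+(1,1))$.

*Proof.* For (a), multiply $r'_v$ by $p^{\nu(v0)}$ and use downward induction on the length of $v$.

For (b), use upward induction on length. The relation $r_*$ handles the empty word. If $v=u1$, the relation $r_u$ identifies $g_v$ with $g_u$, which vanishes by induction. If $v=u0$, then $\pi(v)+(1,1)=\pi(u)+(0,1)$. At that position, $r'_u$, $r_u$ and (a) give
$$g_v=p^{\nu(u1)}g_u=p^{\nu(u1)}g_{u1}=0.\qquad∎$$

Consequently $U(z)$ is annihilated by $p^{\binom{2L}L}$, and the map $U(z)\to U(z+(1,1))$ is zero.

### 6.2. Proof of Theorem C(1)

Put $h=2L+3$, and write $(s_r,t_r)$ for the position of a relation $r$. Start with one vertex at time $-L$ and add:

- a $q$-sphere $\Sigma_r$ at time $s_r$, for each relation $r$;
- a $q$-sphere $g_v$ at time $L+2$, for each generator;
- a $(q+1)$-cell with cellular boundary $\Sigma_r+r$ at time $h+t_r$, for each relation $r$.

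All spheres are wedged at the vertex.

**Torsion.** The groups $H_{q-1}(X_t)$ are free. The group $H_q(X_t,X_s)$ is zero if $s\ge L+2$, and is free if $t<h$. In the remaining case, each $(q+1)$-cell of $X_t$ either eliminates the generator $\Sigma_r$ (if $s_r>s$) or imposes the relation $r$ (if $s_r\le s$). Hence
$$H_q(X_t,X_s)\cong U(s,t-h)\oplus(\text{a free group}),$$
and inclusions act on the torsion summands by $g_v\mapsto g_v$. Lemma 10 gives $\varepsilon\le1$ and $e\le\binom{2L}L$.

For $0\le u<1$, the group $U(u,u)$ uses only the generators $g_v$ and relations $r'_v$ for words $v$ consisting of zeros. It is cyclic of order $p^{\nu(\varnothing)}$, generated by $g_\varnothing$. So $\varepsilon=1$ and $e=\binom{2L}L$.

**Diagrams.** Let $s<L+2$. By (6), the number of bars with birth at most $s$ and death at most $h+t$ is the dimension of the space of linear dependencies among the relations at positions $\le(s,t)$. No diagonal points are counted, since $B_s=0$.

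Over $\mathbb Q$, finiteness of $U(s,t)$ shows that this dimension is the number of relations minus the number of generators at positions $\le(s,t)$. Each $r'_v$ has the same position as $g_v$. So the finite points of $D_0$ born before $L+2$ are the positions of $r_*$ and the $r_v$, translated by $(0,h)$. In particular,
$$(1,h)\in D_0.$$

Over $\mathbb F_p$, consider the relations with $t_r\le L$. Those $r'_v$ with $v0\notin\mathcal T$ vanish modulo $p$, and they have $s_r=-L$. The remaining ones are $r_*$, the $r_v$ with $v1\in\mathcal T$, and the $r'_v$ with $v0\in\mathcal T$. If we order generators by word length, these have distinct leading terms $g_\varnothing$, $g_{v1}$ and $g_{v0}$. They are therefore linearly independent.

All entry times are integers, so every finite point $(b,d)\in D_p$ satisfies
$$b\le-L,\qquad\text{or}\qquad b\ge L+2,\qquad\text{or}\qquad d\ge h+L+1.$$
Thus $(1,h)$ is at distance at least $L+1$ from every point of $D_p$. Its distance from the diagonal is $L+1$. Hence $\delta\ge L+1$, and Theorem A gives equality.

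**Size.** There is one bar for each sphere, so $n=3|\mathcal T|+1<6\cdot4^L$.

To obtain a small simplicial complex, first let $q=1$ and use the standard mapping telescope construction (compare [N]). At time $L+2$, add loops $g_{v,1},\dots,g_{v,\nu(v)}$ and discs imposing $g_{v,i}=p\,g_{v,i-1}$, where $g_{v,0}=g_v$. In the later attaching maps, replace $p^kg_v$ by $g_{v,k}$. Each new loop cancels against a disc entering at the same time. So the relative homology groups and the maps between them are unchanged.

Every attaching word now has length at most $p+1$. Since
$$\sum_{v\in\mathcal T}\nu(v)=(2L+1)\tbinom{2L}L,$$
there are $O\big((L+1)\binom{2L}L\big)$ cells. Divide each loop into three edges, and triangulate each disc with a collar and a cone point. This uses $O(p)$ simplices per cell. For $q>1$, suspend the nonempty stages $q-1$ times. ∎

### 6.3. Proof of Theorem C(2)

For $L=0$, the construction gives
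$$D_0=\{(1,3),(0,4),(2,3),(0,\infty)\},\qquad D_p=\{(0,3),(1,4),(2,3),(0,\infty)\}.$$
Wedge on spheres and later fill them, so as to add the points $(i/k,3)$ and $(i/k,4)$, for $0<i<k$, to both diagrams. This does not change the torsion, and now $m=4k+4$. Matching in sorted order along each horizontal line gives $\delta\le1/k$. ∎

### 6.4. Proof of Corollary D

We bound torsion by Hadamard's inequality, as in [K]. If an integer matrix has rank $r$, the order of the torsion of its cokernel divides every $r\times r$ minor. Each column of the simplicial boundary matrix $\partial_{q+1}$ has Euclidean norm $\sqrt{q+2}$. By (5), the $p$-power torsion of every $H_q(X_t,X_s)$ therefore has order at most $(q+2)^{N/2}$. Thus $e=O_q(N)$.

Stirling's formula gives
$$\kappa(e)=\tfrac12\log_2e+\tfrac14\log_2\log_2e+O(1)\qquad(e\ge2).$$
So Theorem A gives the upper bound.

The examples of Theorem C(1) have $O_{p,q}(4^L\sqrt{L+1})$ simplices and satisfy $\delta/\varepsilon=L+1$. Taking the largest $L$ for which this size bound is at most $N$ gives the lower bound. ∎
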